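\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{ex}{Example}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfd}{\mathfrak{d}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mfL}{\mathfrak{L}}
\newcommand{\mfT}{\mathfrak{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\der}{\partial}
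\newcommand{\eu}{\mathsf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Singular vectors for $E(5,10)$]{Singular vectors for $E(5,10)$ in modules induced from arbitrary $\mathfrak{sl}_5$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all singular vectors in the generalized Verma modules over the Lie superalgebra $E(5,10)$, with no assumption on the inducing $\mfsl_5$-module $V$. Their degree is always $\leq 11$, and it is $\leq 4$ when $V$ has no nonzero finite-dimensional submodule. Both bounds are sharp. The classification contains a new vector of degree $3$ which has no finite-dimensional counterpart. For irreducible $V$ we find exactly which degrees occur, in terms of the annihilator of $V$.
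\end{abstract}

\maketitle

\section{Introduction}

The Lie superalgebra $E(5,10)$ is the largest exception in Kac's classification \cite{K} of the infinite-dimensional simple linearly compact Lie superalgebras. Kac and Rudakov \cite{KR} constructed singular vectors of degree $1$ in its Verma modules. Rudakov \cite{R} found others of degrees $2$ to $5$, and Cantarini and Caselli \cite{CC} showed that his list is complete up to degree $3$. Brilli \cite{B} proved that the degree is at most $12$. Cantarini, Caselli and Kac \cite{CCK1} then discovered vectors of degrees $7$ and $11$ and proved that there are no more. They have recently treated $E(4,4)$ and $E(3,8)$ as well \cite{CCK2,CCK3}.

Let us recall the objects involved. The superalgebra $\mfL=E(5,10)$ has a grading of depth $2$ with $\mfL_0\cong\mfsl_5$. Every $\mfsl_5$-module $V$, with $\mfL_+$ acting by zero, gives a graded \emph{generalized Verma module}
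\[
\mfT(V)=U(\mfL)\otimes_{U(\mfL_{\geq0})}V,
\]
and a vector of $\mfT(V)$ is \emph{singular} if $\mfL_+$ kills it.

The results above concern finite-dimensional $V$, and their proofs use highest weight vectors and complete reducibility. Modules built from arbitrary $V$ have been studied for Witt algebras \cite{LLZ}, and here we remove the hypothesis for $E(5,10)$. We prove that a singular vector of degree $\geq5$ always comes from a finite-dimensional submodule of $V$. So the bound $11$ holds for every $V$, and it drops to $4$ when there are no such submodules (Theorem \ref{bound}). We then find all singular vectors (Theorem \ref{class}). They come from four explicit vectors with coefficients in Weyl algebras, of degrees $1,2,3,4$, and from six sporadic vectors of \cite{CCK1}. The Weyl algebra vector of degree $3$ is new; it appears for instance when $V$ is irreducible of highest weight $-3\omega_1$. Finally we determine the degrees that occur for each irreducible $V$ (Theorem \ref{irred}).

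The idea is to treat the coefficients of a singular vector of degree $p$ as unknowns. The equations they satisfy define a Harish-Chandra bimodule $N_p$ for $\mfsl_5$, and the singular vectors are the homomorphisms $N_p\to V$. The leading terms of the equations show that $N_p$ is finite-dimensional for $p\geq5$. For $p\leq4$ we compute $N_p$ with the help of an abelian subalgebra of $\mfL$. The computer-assisted theorem of \cite{CCK1} is used only to identify the finite-dimensional direct summands of the $N_p$.

Section \ref{secNot} fixes the notation and exhibits the new vector. Section \ref{secHC} contains the general facts on bimodules, and Section \ref{secWeyl} constructs the ones we need. The bound is proved in Section \ref{secBound} and refined to a classification in Section \ref{secClass}. Section \ref{secIrr} deals with irreducible $V$.

\section{Notation and examples}\label{secNot}

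We use the realization of \cite{CK}. The even part of $\mfL$ consists of the divergence-free vector fields in $x_1,\dots,x_5$, which act by Lie derivative on the odd part, the closed $2$-forms. With $\xi_{ij}=dx_i\wedge dx_j$ we have $[f\xi_{ij},g\xi_{hk}]=fg\sum_l\varepsilon_{ijhkl}\der_l$. The grading is given by $\deg x_i=-\deg\der_i=2$ and $\deg\xi_{ij}=-1$.

Put $W=\langle x_1,\dots,x_5\rangle$, $G=SL(W)$, $\g=\mfL_0=\mfsl(W)$ and $E_{ij}=x_i\der_j$. Let $\cZ$ be the centre of $U(\g)$. Weights are written $[a_1,a_2,a_3,a_4]$ in terms of fundamental weights, or as $5$-tuples modulo $(1,1,1,1,1)$, so that $\rho=(4,3,2,1,0)$. The irreducible module of highest weight $\lambda$ is $V(\lambda)$, and its central character is $\chi_\lambda$. For a partition $\lambda$ we write $S_\lambda$ for the Schur module $S_\lambda W$. The sum of the finite-dimensional submodules of a $\g$-module $V$ is $V^\fin$.

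We have $\mfs=\mfL_{-1}=\bigwedge^2W$ and $\mfd=\mfL_{-2}=W^*\cong\bigwedge^4W$. The space $\mfL_1\cong S_{21}$ generates $\mfL_+$ and has lowest weight vector $y_0=x_5\xi_{45}$. Hence a highest weight vector is singular as soon as $y_0$ kills it. The nonzero brackets of $y_0$ with the basis of $\mfL_-$ are
\begin{equation}\label{y0}
[y_0,\xi_{12}]=E_{53},\quad [y_0,\xi_{13}]=-E_{52},\quad [y_0,\xi_{23}]=E_{51},\quad [y_0,\der_5]=-\xi_{45}.
\end{equation}

Let $U_-^p$ be the part of $U(\mfL_-)$ of degree $-p$. The vectors of degree $p$ form the space $\mfT^p(V)=U_-^p\otimes V$, and the singular ones form $\sing\mfT^p(V)$. The \emph{coefficients} of $v\in\mfT^p(V)$ are the vectors $F(v)\in V$ with $F\in(U_-^p)^*$. We identify $U(\mfL_-)$ with $S(\mfd)\otimes\bigwedge\mfs$ by symmetrization. Then
\begin{equation}\label{dec}
\begin{aligned}
U^2_-&=S_{211}\oplus\{S_{1111}\},\\
U^3_-&=S_{3111}\oplus S_{222}\oplus\{S_{2211}\oplus S_{21111}\},\\
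U^4_-&=S_{41111}\oplus S_{3221}\oplus\{S_{3221}\oplus S_{32111}\oplus S_{22211}\}\oplus S_{2222},
\end{aligned}
\end{equation}
where the braces enclose $\mfd\otimes\bigwedge^{p-2}\mfs$ and the summands before them form $\bigwedge^p\mfs$.

\begin{theo}[\cite{CCK1}]\label{CCK}
Let $\mu$ be dominant integral and $p>0$. Then $\sing\mfT^p(V(\mu))$ is the direct sum of the $V(\lambda)$ such that $(\mu,\lambda)$ appears in degree $p$ below, where $m,n\in\N=\{0,1,\dots\}$.
\[
\begin{array}{c|l|l}
p&\text{families}&\text{sporadic pairs}\\ \hline
1&([m,n,0,0],[m,n+1,0,0])&\\
 &([m,0,0,n+1],[m+1,0,0,n])&\\
 &([0,0,m+1,n],[0,0,m,n])&\\ \hline
2&([m,0,0,1],[m+1,1,0,0])&([0,0,1,0],[0,1,0,0])\\
 &([0,0,1,n+1],[1,0,0,n])&\\ \hline
3&&([0,0,1,1],[1,1,0,0])\\ \hline
4&([m,0,0,0],[m+3,0,0,0])&\\
 &([0,0,0,n+3],[0,0,0,n])&\\ \hline
5&&([0,0,1,0],[3,0,0,0])\\
 &&([0,0,0,3],[0,1,0,0])\\ \hline
7&&([0,0,0,2],[2,0,0,0])\\ \hline
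11&&([0,0,0,1],[1,0,0,0])
\end{array}
\]
\end{theo}

In the next two examples $m\in\C$, the indices run from $2$ to $5$, $\mfsl_4$ acts on these indices, and $\alpha_i=\xi_{1i}$. We denote by $v$ a highest weight vector of weight $[m,0,0,0]$, in any $\g$-module, which is killed by $\mfsl_4$.

\begin{ex}\label{exold}
The vectors $\alpha_2\otimes v$ and $\alpha_2\alpha_3\alpha_4\alpha_5\otimes v$ are singular. Next, let $v_2,\dots,v_5$ transform under $\mfsl_4$ like $\der_2,\dots,\der_5$, with $v_5$ a highest weight vector of weight $[m,0,0,1]$. Then $\sum_j\alpha_j\otimes v_j$ and $\sum_j\alpha_2\alpha_j\otimes v_j$ are singular. Indeed, all four are highest weight vectors and are killed by $y_0$, by \eqref{y0}. For $m\in\N$ they go back to \cite{KR,R}.
\end{ex}

\begin{ex}\label{exnew}
With $\varepsilon_{2345}=1$, consider the $\mfsl_4$-invariant vectors
\[
X=\tfrac16\sum\varepsilon_{ijhk}\,\alpha_i\alpha_j\alpha_h\otimes E_{k1}v,\quad
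Y=\tfrac14\sum\varepsilon_{ijhk}\,\alpha_i\alpha_j\xi_{hk}\otimes v,\quad
Z=\sum\der_i\alpha_i\otimes v,
\]
where the products are taken in $U(\mfL_-)$. A direct computation gives
\begin{equation}\label{XYZ}
\begin{aligned}
E_{15}X&=m\,\alpha_2\alpha_3\alpha_4\otimes v,& y_0X&=\alpha_4\alpha_5\otimes E_{51}v,\\
E_{15}Y&=-3\,\alpha_2\alpha_3\alpha_4\otimes v,\quad& y_0Y&=\alpha_4\alpha_5\otimes E_{51}v-\alpha_5\xi_{45}\otimes v,\\
E_{15}Z&=0,& y_0Z&=\alpha_5\xi_{45}\otimes v.
\end{aligned}
\end{equation}
So for $m=-3$ the vector $X-Y-Z$ is a nonzero singular vector of degree $3$.
\end{ex}

\section{Preliminaries on Harish-Chandra bimodules}\label{secHC}

A general reference for this section is \cite{J}.

\begin{defin}
A \emph{(Harish-Chandra) bimodule} is a finitely generated $\g$-module $N$ with a rational action of $G$ for which $\g\otimes N\to N$ is equivariant.
\end{defin}

If $\ad$ is the differential of the $G$-action, then $n\cdot x=xn-\ad(x)n$ is a right action commuting with the left one. Thus $\cZ\otimes\cZ$ acts on $N$ by endomorphisms. Weights in $N$ always refer to $G$, and the irreducible $G$-modules occurring in $N$ are its \emph{types}. A finite-dimensional bimodule is a direct sum of bimodules $\Hom(V(\lambda),V(\mu))$, on which $\cZ\otimes\cZ$ acts by $(\chi_\mu,\chi_\lambda)$. Since $N$ is Noetherian, $N^\fin$ is finite-dimensional and $(N/N^\fin)^\fin=0$.

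A finite-dimensional $G$-stable generating subspace $\tau$ gives a filtration $U_k(\g)\tau$ of $N$ and a graded $S(\g)$-module $\gr N$. Let $A_0\in\g^*$ be the highest weight vector with $A_0(E_{51})=1$.

\begin{lem}\label{basic}
Let $N$ be a bimodule.
\begin{enumerate}
\item If the fibre of $\gr N$ at $A_0$ is zero, then $\dim N<\infty$.
\item A lowest weight vector $n\in N$ with $E_{51}n=0$ lies in $N^\fin$.
\item Let $K$ be a finite-dimensional subbimodule. If no character of $\cZ\otimes\cZ$ occurring in $K$ vanishes on the annihilator of $N/K$, then $K$ is a direct summand.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The support of $\gr N$ is a closed $G$-stable cone. If it has a nonzero point, it contains $A_0$ by Borel's fixed point theorem.

(2) We may assume that $N$ is generated by the irreducible $G$-module $\tau$ spanned by $Gn$. The Cartan component of $\g\otimes\tau$ maps to zero in $N$. So a linear form on the fibre at $A_0$ is an element of $\tau^*$ whose Cartan product with $A_0$ is zero. Cartan products of nonzero vectors are nonzero, and (1) applies.

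(3) Some element of $\cZ\otimes\cZ$ kills $N/K$ and is the identity on $K$. It is a projection onto $K$.
\end{proof}

Consider the free module $U(\g)\otimes(U^p_-)^*$ and the tautological vector $\bv$ of degree $p$ with coefficients in it. Let $N_p$ be the quotient of this module by the submodule generated by the coefficients of all $y\bv$ with $y\in\mfL_j$, $j>0$. It is a bimodule, and the image of $\bv$ in $\mfT^p(N_p)$ is singular and $G$-invariant. We write $\bv$ also for its images over $N_p$ and over quotients of $N_p$. By construction, for every $\g$-module $V$,
\begin{equation}\label{univ}
\Hom_\g(N_p,V)\cong\sing\mfT^p(V),\qquad\varphi\mapsto(1\otimes\varphi)\bv .
\end{equation}
Since $\bv$ is invariant, the action of $\g$ on singular vectors is the one induced by the right action on $N_p$.

\begin{lem}\label{annih}
Let $V$ be irreducible with annihilator $I$. Then $\sing\mfT^p(V)\neq0$ if and only if $\sing\mfT^p(U(\g)/I)\neq0$.
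\end{lem}

\begin{proof}
The module $U(\g)/I$ embeds in a product of copies of $V$, which gives one implication. Conversely, if $V$ is a quotient of $N_p$, then $N_p/IN_p$ is faithful over the prime Noetherian ring $U(\g)/I$. It is not torsion, for otherwise one regular element would kill a finite set of right generators, and hence the whole module. So it has a nonzero finitely generated torsion-free quotient, which embeds in a free module \cite[Chapter 7]{GW}.
\end{proof}

We also need some presentations of graded modules. Let $\lambda\neq0$ be a partition with at most four parts, of which exactly $r$ are equal to $\lambda_1$. Write $\gl(W)=W\otimes W^*$ and set
\begin{gather*}
R_\lambda=\ker\big(\gl(W)\otimes S_\lambda^*\to W\otimes S^*_{\lambda+(1)}\big),\qquad R^0_\lambda=R_\lambda\cap(\g\otimes S_\lambda^*),\\
\cM_\lambda=\big(S(\gl(W))\otimes S_\lambda^*\big)/(R_\lambda).
\end{gather*}

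\begin{lem}\label{cartan}
Let $\mu$ run over the partitions of $k$ with at most $r$ parts, and let $[\mu]$ be the corresponding irreducible module of the symmetric group $\mathfrak S_k$.
\begin{enumerate}
\item Let $C_k\subset S_\lambda\otimes W^{\otimes k}$ consist of the tensors that lie in the Cartan component with respect to $S_\lambda$ and each single factor $W$. Then $C_k$ embeds in $\bigoplus_\mu S_{\lambda+\mu}\otimes[\mu]$.
\item The degree $k$ part of $\cM_\lambda$ is a $GL(W)\times GL(W)$-quotient of $\bigoplus_\mu S_\mu\otimes S^*_{\lambda+\mu}$.
\item We have $R_\lambda\cong R_\lambda^0\oplus S_\lambda^*$, and $S_\lambda^*$ generates $\cM_\lambda$ over $S(\g)$. If a bimodule $N$ is generated by $S^*_\lambda$, the action on $\gr N$ extends to $S(\gl(W))$ in such a way that $R_\lambda$ and $R^0_\lambda$ have the same image in $\gr_1N$.
\end{enumerate}
\end{lem}

\begin{proof}
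(1) We use Jucys--Murphy elements, see \cite{OV}. Give $S_\lambda$ the position $0$, and let $\omega_{ij}$ be $\sum E_{hl}\otimes E_{lh}$ acting in positions $i,j$. For $i,j>0$ it is a transposition. The joint eigenspaces of the operators $T_j=\sum_{0\leq i<j}\omega_{ij}$ are the irreducible summands given by Pieri's rule, and the eigenvalue of $T_j$ is the content of the $j$-th box added to $\lambda$.

On $C_k$ we have $\omega_{0j}=\lambda_1$, so the $T_j-\lambda_1$ act as the Jucys--Murphy elements of $\mathfrak S_k$. Take a joint eigenvector in $C_k$ and the standard tableau attached to it. We claim that the tableau has at most $r$ rows, and that its $j$-th box lies in the same row as the $j$-th box added to $\lambda$. This follows by induction on $j$: the boxes that can be added to a partition have distinct contents, and opening row $r+1$ of the tableau would require content $\lambda_1-r$, which lies strictly between the contents available in rows $r$ and $r+1$. So an eigenvector with a given tableau of shape $\mu$ lies in one prescribed copy of $S_{\lambda+\mu}$.

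(2) The dual of this space is $((W^*)^{\otimes k}\otimes C_k)^{\mathfrak S_k}$.

(3) For $s\in S_\lambda^*$ we have $\sum E_{ij}\otimes E_{ji}s\equiv-\lambda_1\Id\otimes s$ modulo $R_\lambda$. If $e_a,e^a$ are bases of $\g$ dual for the trace form, it follows that
\[
\textstyle\sum_a e_a\otimes e^as-c\,\Id\otimes s\in R_\lambda,\qquad c=|\lambda|/5-\lambda_1\neq0.
\]
These elements span a complement to $R_\lambda^0$, and they express $\Id\otimes s$ through $\g\otimes S^*_\lambda$. The operator $c^{-1}\sum e_a\ad(e^a)$ on $\gr N$ commutes with $G$ and with $S(\g)$, and we let $\Id$ act by it.
\end{proof}

\section{Bimodules of differential operators}\label{secWeyl}

Let $\cD$ be the Weyl algebra generated by $z_i$ and $p_i=\der/\der z_i$, for $1\leq i\leq5$. The $z_i$ span a copy of $W$ and the $p_i$ a copy of $W^*$. The group $G$ acts by automorphisms, and $\g$ acts by left multiplication through $E_{ij}\mapsto z_ip_j$. Let $\cD_k$ be the space of operators that lower degrees by $k$, and let $\eu$ be left multiplication by $\sum z_ip_i$. Put $\zeta_j=\sum_i\xi_{ij}\otimes p_i$; these elements anticommute. We define four $G$-invariant vectors.

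\begin{itemize}
\item Let $\cD'$ be a second copy of $\cD$, and let $E_{ij}$ act on $\cD\otimes\cD'$ by $z_ip_j+z'_ip'_j$. Set
\[
\Omega_1=\sum_{i<j}\xi_{ij}\otimes(p_ip'_j-p_jp'_i)\in\mfT^1(\cD\otimes\cD').
\]
\item Let $Q=\cD_2\otimes W^*\otimes W^*$, where $G$ acts on all factors and $\g$ only on the first two. Call $a_j$ and $b_j$ the standard bases of the two copies of $W^*$. Set
\[
\Omega_2=\sum_{j,k}\zeta_k\zeta_j\,a_jb_k\in\mfT^2(Q).
\]
\item Let $\Theta\in S_{3111}\otimes\cD_1$ be the invariant whose coefficient at the highest weight vector $\xi_{12}\xi_{13}\xi_{14}$ is $z_5p_1^2$. Set
\[
\Omega_3=\Theta+\tfrac12\sum_j\der_j\zeta_j\in\mfT^3\big(\cD_1/(\eu+3)\cD_1\big).
\]
\item Let $\Omega_4\in S_{41111}\otimes\cD_3$ be the invariant whose coefficient at $\xi_{12}\xi_{13}\xi_{14}\xi_{15}$ is $p_1^3$.
\end{itemize}

Let $B_p$ be the bimodule generated by the coefficients of $\Omega_p$. On polynomials, $\Omega_1,\Omega_2,\Omega_4$ induce morphisms of \cite{KR,R}; in particular $\Omega_4$ is Rudakov's operator $t$. That $\Omega_3$ is singular will be shown in Section \ref{secClass}. For $m\in\C$ put
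\[
(\mu_m,\lambda_m)=\begin{cases}([m,0,0,1],[m+1,1,0,0])&\text{if }p=2,\\ ([m,0,0,0],[m+3,0,0,0])&\text{if }p=4,\end{cases}
\]
and let $\Gamma_p$ be the set of all pairs $(\chi_{\mu_m},\chi_{\lambda_m})$.

\begin{prop}\label{omega}
The vectors $\Omega_1,\Omega_2,\Omega_4$ are singular. For $p=2,4$, an element $c\otimes c'\in\cZ\otimes\cZ$ acts on $B_p$ as the polynomial $\chi_{\mu_m}(c)\chi_{\lambda_m}(c')$ evaluated at $m=\eu$.
\end{prop}

\begin{proof}
By \eqref{y0}, $y_0\Omega_1$ is a sum of two determinants with repeated rows, so it vanishes. By invariance $\Omega_1$ is singular.

The elements of $\cD_3$ act faithfully on $\C[z]$. Those of $Q$ act faithfully as operators $\C[z]\otimes W\to\C[z]\otimes W^*$, the $b_k$ being contracted with $W$. The two actions of $\g$ become composition on the left and on the right. Up to scalars, $\Omega_4$ sends $z_1^{m+3}$, and $\Omega_2$ sends $z_1^{m+2}\otimes x_2$, to vectors of Example \ref{exold}, with $v=z_1^m$ and $v_j=z_1^ma_j$. The $G$-translates of these arguments span their homogeneous components, so $\Omega_2$ and $\Omega_4$ are singular. Moreover $\Omega_2$ kills $z_1^{m+2}\otimes x_1$. Hence in both cases the coefficients factor through maps $V(\lambda_m)\to V(\mu_m)$, for $m\in\N$, and the second assertion follows.
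\end{proof}

Thus $\Gamma_p$ is the zero set of the annihilator of $B_p$ in $\cZ\otimes\cZ$. For $p=2$ we have
\begin{equation}\label{curve}
\mu_m+\rho=(m+4,3,2,1,-1),\qquad\lambda_m+\rho=(m+6,4,2,1,0).
\end{equation}
Both are regular integral exactly when $m$ is an integer with $m\geq0$ or $m\leq-7$. For $p=4$ the condition is $m\geq0$ or $m\leq-8$. Sorting the entries, we see that \emph{the pairs of dominant integral weights on $\Gamma_p$ are exactly the families of degree $p$ in Theorem \ref{CCK}.}

\begin{lem}\label{size}
\begin{enumerate}
\item The bimodules $B_1$, $\cD_1$, $\cD_3$ are generated by their subspaces $S^*_\lambda$ of operators with constant coefficients, where $\lambda=(1,1),(1),(3)$ respectively. The relations $R^0_\lambda$ hold in them, and the associated graded module is $\cM_\lambda$.
\item The bimodule $B_2$ is generated by $\tau\cong S^*_{211}$. The kernel of $\g\otimes\tau\to\gr_1B_2$ lies in $R^0_{211}$, and $\dim U_k(\g)\tau\geq d_0+\dots+d_k$, where
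\[
d_i=\dim(S_i\otimes S_{i+2,1,1})+\dim(S_{i-1}\otimes S_{i+1,2}),\qquad S_{-1}=0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Filter by the degree in $z$ and $z'$. On symbols, $E_{ij}$ acts as multiplication by the polynomial $z_ip_j$, or $z_ip_j+z'_ip'_j$.

(1) The relations $R_\lambda$ hold because polynomials in $p$ contain only Schur modules with one row, and polynomials in $p,p'$ only those with at most two rows. So $S^k(\g)S_\lambda^*=S^k(\gl(W))S^*_\lambda$ in the space of symbols. This space contains every summand listed in Lemma \ref{cartan}(2), because a product of extreme weight vectors is nonzero in a polynomial ring. Comparing dimensions gives (1).

(2) The coefficients of $\Omega_2$ form the copy $\tau$ of $S^*_{211}$ with lowest weight vector $w=p_1\sum_{i,j,k\leq3}\varepsilon_{ijk}p_ia_jb_k$. Let $\sigma\cong S^*_{22}$ be generated by $w'=(p_1a_2-p_2a_1)(p_1b_2-p_2b_1)$. We have
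\[
E_{32}w=z_3p_2w+p_1a_2(p_1b_2-p_2b_1).
\]
The first term lies in a copy of $W\otimes S^*_{311}$, which has no type $S_{22}^*$. The component of this type in the second term is $w'/2$. Hence $\sigma\subset U_1(\g)\tau$.

As in (1), the symbols of $\tau$ and $\sigma$ generate $\bigoplus_iS_i\otimes S^*_{i+2,1,1}$ and $\bigoplus_iS_i\otimes S^*_{i+2,2}$ over $S(\g)$. These are independent, since the first is skew and the second symmetric in $a,b$. Both assertions follow.
\end{proof}

In particular $B_3=\cD_1/(\eu+3)\cD_1$ and $B_4=\cD_3$. Together with Lemma \ref{cartan}(3), part (1) has the following consequence.
\begin{itemize}
\item[$(*)$] Let $N$ be a bimodule generated by $S^*_\lambda$, with $R^0_\lambda$ vanishing in $\gr N$. A morphism from $N$ to $B_1$, $\cD_1$ or $\cD_3$ respectively, which is the identity on $S_\lambda^*$, is an isomorphism.
\end{itemize}

Finally we evaluate $\Theta$ on $z_1^{m+1}$, for $m\in\C$. We use Example \ref{exnew} with $v=z_1^m$, in the module $P_m=z_1^m\C[z_2/z_1,\dots,z_5/z_1]$. Only the terms $z_kp_1^2$ contribute, and by $\mfsl_4$-invariance those with $k\geq2$ give $(m+1)X$. The term with $k=1$ gives an $\mfsl_4$-invariant in $\bigwedge^3\mfs\otimes v$, which must be a multiple of the antisymmetrization $Y+\frac32Z$ of $Y$. Since $E_{15}$ kills the result, \eqref{XYZ} yields
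\[
\Theta z_1^{m+1}=(m+1)\big(X+\tfrac m3Y+\tfrac m2Z\big).
\]
For $\Theta_\kappa=\kappa\Theta+\sum_j\der_j\zeta_j\in\mfT^3(\cD_1)$ we obtain
\begin{equation}\label{theta}
y_0\Theta_\kappa z_1^{m+1}=(m+1)\Big(\tfrac{\kappa(m+3)}3\,\alpha_4\alpha_5\otimes E_{51}v+\big(1+\tfrac{\kappa m}6\big)\alpha_5\xi_{45}\otimes v\Big).
\end{equation}

\section{Bound for arbitrary inducing modules}\label{secBound}

Let $t^i,\theta^{ij}$ be the basis dual to $\der_i,\xi_{ij}$. The free supercommutative algebra $\cO$ on these elements is the graded dual of $U(\mfL_-)$. If $\gamma=\sum t^i\der_i+\sum_{i<j}\theta^{ij}\xi_{ij}$, then $e^\gamma$ is the canonical element of this duality, and
\begin{equation}\label{exp}
y\,e^\gamma=e^\gamma\,(e^{-\ad\gamma}y)\qquad(y\in\mfL).
\end{equation}
For homogeneous $y\in\mfL_+$, let $\Phi_y\in\cO\otimes\g$ be the component of $e^{-\ad\gamma}y$ in $\mfL_0$. The components in $\mfL_+$ kill the inducing module, and those in $\mfL_-$ only affect the factor $U(\mfL_-)$. So the defining relations $F(y\bv)$ of $N_p$ have order at most one in $U(\g)$, with leading terms $\pm F\Phi_y$.

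\begin{theo}\label{bound}
Let $V$ be any $\mfsl_5$-module. For $p\geq5$ we have $\sing\mfT^p(V)=\sing\mfT^p(V^\fin)$. A nonzero homogeneous singular vector of $\mfT(V)$ has degree $0,1,2,3,4,5,7$ or $11$, and it has degree at most $4$ if $V^\fin=0$. Both bounds are attained.
\end{theo}

\begin{proof}
The fibre of $\gr N_p$ at $A_0$ is a quotient of the degree $p$ part of the algebra $\cO/(A_0(\Phi_y):y\in\mfL_+)$. The linear term of $A_0(\Phi_y)$ is the form $u\mapsto\pm A_0([y,u])$ on $\mfL_-$.

Let $\{i,j,k,l\}=\{2,3,4,5\}$ with $l\neq5$. For $y=x_5\xi_{kl}+x_k\xi_{5l}$, the function $A_0(\Phi_y)$ is a nonzero multiple of $\theta^{ij}$. For $y=x_5x_i\der_1$ with $i\geq2$, it is a nonzero multiple of $t^i$ plus a quadratic expression in the $\theta$'s. The same holds with $t^1$ for $y=x_5(x_1\der_1-x_2\der_2)$. So the quotient algebra is generated by the four odd elements $\theta^{1j}$, and it vanishes in degrees $\geq5$.

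By Lemma \ref{basic}(1), $N_p$ is finite-dimensional for $p\geq5$. The first assertion now follows from \eqref{univ}, and the list of degrees from Theorem \ref{CCK}. The bounds are attained by Theorem \ref{CCK}, and by Example \ref{exold} in $V([m,0,0,0])$ with $m\notin\N$.
\end{proof}

\section{From the bound to a classification}\label{secClass}

In low degrees we need exact relations, and we get them from an abelian subalgebra. In the next three paragraphs and in the proof of Lemma \ref{rel}, indices run from $1$ to $4$. Throughout this section $\mfsl_4$ acts on these indices, and $t=t^5$. Put
\[
\mfh=\langle\der_5,\xi_{ij}\rangle,\qquad\mfa_{2n-2}=\langle x_5^n\der_k\rangle,\qquad\mfa_{2n-1}=\langle x_5^n\xi_{k5}\rangle\qquad(n\geq0).
\]
Then $\mfa=\bigoplus\mfa_j$ is an abelian subalgebra of $\mfL$ normalized by $\mfh$, and $\mfL_-=\mfh\oplus\mfa_-$. Hence $\mfT(V)=U(\mfh)\otimes\mfT'$ with $\mfT'=U(\mfa_-)\otimes V$. The space $\mfT'$ is an $\mfa$-submodule killed by $\mfa_+$, on which $\mfa_0=\langle E_{5k}\rangle$ acts through $V$ alone.

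We write $v=\sum v^{(j)}$, where $v^{(j)}$ has degree $j$ in the factor $\mfT'$. Since $[\mfh,\mfa_-]\subset\mfa_{-2}$, rewriting a symmetrized monomial in this order only creates terms containing some $\der_k$. So the coefficients of $v^{(0)}$, and those of $v^{(1)}$ along $U(\mfh)\otimes\mfa_{-1}$, are the values on $v$ of the corresponding monomials in $t$ and the $\theta$'s.

Let $\cO_\mfh\subset\cO$ be generated by $t$ and the $\theta^{ij}$. The supercommutative algebra $\cO_\mfh\otimes U(\mfa)$ acts on $U(\mfh)\otimes\mfT'$, with $\cO_\mfh$ acting by contraction on the first factor and $U(\mfa)$ acting on the second. We denote this action by a dot. Consider the commuting even $\cO_\mfh$-linear operators
\[
D=-\ad(t\der_5),\qquad H=-\ad\Big(\sum_{i<j}\theta^{ij}\xi_{ij}\Big)
\]
on $\cO_\mfh\otimes\mfa$. By the analogue of \eqref{exp} for $\mfh$, the given action of $y\in\mfa$ on $\mfT(V)$ is $yv=(e^{D+H}y)\cdot v$.

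\begin{lem}\label{rel}
A singular vector $v$ satisfies
\begin{align}
&(Hy)\cdot v^{(0)}=0&&(y\in\mfa_1),\label{r1}\\
&(Dy)\cdot v^{(0)}=0,\quad 12(Dy)\cdot v^{(1)}=(H^3y-6DHy)\cdot v^{(0)}&&(y\in\mfa_2),\label{r2}\\
&(DH^2y)\cdot v^{(0)}=0,\quad(12D^2y+H^4y)\cdot v^{(0)}=0&&(y\in\mfa_3).\label{r3}
\end{align}
Moreover $D^iH^j$ is nonzero on $\mfa_n$ whenever $2i+j\leq n+1$ and $j\leq6$.
\end{lem}

\begin{proof}
By $\cO_\mfh$-linearity, $v$ is killed by $e^{D+H}(\cO_\mfh\otimes\mfa_+)$. Give $H$ weight $1$ and $D$ weight $2$. Then for $y\in\mfa_n$ and any polynomial $f(D,H)$ of weight less than $n$, the element $fe^{D+H}y$ kills $v$. Its terms of weight less than $n$ act as zero, and those of weight $n+j$ raise the degree in $\mfT'$ by $j$.

For $n=1$ take $f=1$. For $n=2$ and $f=2-H$, the terms of weights $2$ and $3$ in $fe^{D+H}$ are $2D$ and $DH-\frac16H^3$. For $n=3$ take $f=2H-H^2-2D$ and $f=6-H^2-6D$. In both cases the term of weight $3$ vanishes, and the terms of weight $4$ are
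\[
-2D^2-\tfrac16H^4\qquad\text{and}\qquad-3D^2-DH^2-\tfrac14H^4.
\]
This proves the relations.

Choose a basis of $\mfh_{-1}$ orthonormal for the bracket. Its elements act on $\mfa$ by anticommuting operators whose squares are nonzero multiples of $\ad\der_5$. So each of them maps $\mfa_n$ bijectively to $\mfa_{n-1}$ for $n\geq0$. Up to nonzero scalars, the coefficients of $H^j$ are products of $j$ of these operators, and the last assertion follows.
\end{proof}

\begin{theo}\label{class}
The vectors $\Omega_1,\dots,\Omega_4$ are singular. Put $B_p=0$ for $p\geq5$. Then for every $p>0$
\[
N_p\cong B_p\oplus\bigoplus_{(\mu,\lambda)}\Hom(V(\lambda),V(\mu)),
\]
where $(\mu,\lambda)$ runs over the sporadic pairs of degree $p$. Consequently, for every $\mfsl_5$-module $V$,
\[
\sing\mfT^p(V)\cong\Hom_\g(B_p,V)\oplus\bigoplus_{(\mu,\lambda)}\Hom_\g(V(\mu),V)\otimes V(\lambda).
\]
Here $\varphi\colon B_p\to V$ corresponds to $(1\otimes\varphi)\Omega_p$, and the other summands are spanned by the images of the sporadic singular vectors under maps $V(\mu)\to V$.
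\end{theo}

\begin{proof}
For $p\geq5$ the bimodule $N_p$ is finite-dimensional, so it is determined by \eqref{univ} and Theorem \ref{CCK}. For $p=1,2,4$, Proposition \ref{omega} gives a surjection $N_p\to B_p$. We go through the degrees one at a time.

\medskip\noindent\textbf{Degree 4.}
The degree $4$ part of $\cO_\mfh$ is $\C t^2\oplus t\bigwedge^2\mfh_{-1}^*\oplus\bigwedge^4\mfh_{-1}^*$. The summands are irreducible $\mfsl_4$-modules of dimensions $1,15,15$. By \eqref{r3}, all matrix entries of $DH^2$ and of $12D^2+H^4$, as maps $\mfa_3\to\cO_\mfh\otimes\mfa_{-1}$, vanish on $\bv$. By equivariance, the entries of the first span the middle summand, and those of the second span the other two. Hence $\bv^{(0)}=0$, that is, all coefficients of $\bv$ at weights $(*,*,*,*,0)$ vanish. By invariance, $\bv$ has no component in the summands of \eqref{dec} with four rows, so
\[
\bv\in(S_{41111}\oplus S_{32111}\oplus S_{22211})\otimes N_4 .
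\]

Now \eqref{r2} shows that $E_{51}$ kills $(t\theta^{ij}\theta^{k5})(\bv)$ for $i,j,k\leq4$. The highest weight vectors of $S_{32111}$ and $S_{22211}$ in $\mfd\otimes\bigwedge^2\mfs$ must involve the highest weight vector $\der_5$ of $\mfd$. So each of them pairs nontrivially with some $t\theta^{ij}\theta^{k5}$. Apply Lemma \ref{basic}(2) in $N_4/N_4^\fin$, first to $S^*_{32111}$ and then to $S^*_{22211}$. It shows that these two spaces of coefficients generate a finite-dimensional subbimodule $K$.

The bimodule $N_4/K$ is generated by $S^*_{41111}\cong S_3^*$ and maps onto $B_4$. So the leading terms $F\Phi_y$ with $y\in\mfL_1$, projected to $\g\otimes S_3^*$, lie in $R^0_{(3)}=V([1,0,1,2])\oplus S_{21}^*$. We check that they span both summands.
\begin{itemize}
\item For $y=y_0$ and $F=\theta^{13}\theta^{14}\theta^{15}$, the leading term contains $E_{53}\otimes p_1^3$. Its weight does not occur in $S^*_{21}$.
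\item For $y=x_1\xi_{12}$ and $F=\theta^{12}\theta^{13}\theta^{15}$, it is $\sum_{k=3}^5E_{1k}\otimes f_k$. Here $f_5$ is a nonzero multiple of $p_1^2p_3$, because $[E_{31},\xi_{12}\xi_{13}\xi_{14}\xi_{15}]$ contains $\xi_{12}\xi_{13}\xi_{34}\xi_{15}$. So it is not killed by the contraction $E_{ij}\otimes f\mapsto p_j\otimes\der f/\der p_i$, which does kill $V([1,0,1,2])$.
\end{itemize}
By $(*)$, $N_4/K\cong B_4$.

Every simple summand of $K$ contains one of the types $[0,0,1,1]$, $[0,1,0,0]$. A simple finite-dimensional bimodule with character in $\Gamma_4$ is $S_m\otimes S^*_{m+3}$ as a $G$-module, and has only the types $[k,0,0,k+3]$. So the characters of $K$ lie outside $\Gamma_4$, and $K$ is a direct summand by Lemma \ref{basic}(3). Theorem \ref{CCK} then gives $K=0$.

\medskip\noindent\textbf{Degree 3.}
Let $N=N_3/N_3^\fin$. It is nonzero by Example \ref{exnew}. By \eqref{r2}, $E_{51}$ kills $(t\theta^{12})(\bv)$. Multiplying \eqref{r1} for $y=y_0$ by $\theta^{12}\theta^{13}$, we see that it also kills $(\theta^{12}\theta^{13}\theta^{23})(\bv)$. These two monomials are the lowest weight vectors of $S^*_{2211}$ and $S^*_{222}$. By Lemma \ref{basic}(2), over $N$ we have
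\[
\bv=\bv'+\sum_{j,k=1}^5\der_j\xi_{kj}\otimes u_k,\qquad\bv'\in S_{3111}\otimes N,\quad u_k\in N.
\]
In particular $t\cdot\bv^{(0)}=0$.

Take $y=x_5^2\der_k$ in the second relation of \eqref{r2}, and extract the coefficient of $\xi_{l5}$. This gives
\[
E_{5k}u_l=h_{kl}(\bv)\qquad(k,l\leq4),
\]
where $(k,l)\mapsto h_{kl}$ is a nonzero $\mfsl_4$-map $\C^{4*}\otimes\C^{4*}\to\bigwedge^3\mfh_{-1}^*$. The target is a sum of two irreducible modules of dimension $10$. So $h$ is symmetric, and $h_{11}$ is a nonzero multiple of $\theta^{12}\theta^{13}\theta^{14}$, the lowest weight vector of $S^*_{3111}$. Hence the $u_k$ generate $N$, and $E_{51}u_2=E_{52}u_1$. This relation generates the irreducible $G$-module $R^0_{(1)}$. By $(*)$, the bimodule defined by these relations is $\cD_1$. We obtain a surjection $\pi\colon\cD_1\to N$, $p_k\mapsto u_k$, with $\bv=(1\otimes\pi)\Theta_\kappa$ for some $\kappa\neq0$.

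As a $G$-module, $\cD_1=\C[\eu]\otimes\bigoplus_{k\geq0}\cH_k$, where $\cH_k$ is irreducible with lowest weight vector $z_5^kp_1^{k+1}$. The eigenvalues of $E_{55}-E_{11}$ on $\mfL_1\otimes(U_-^2)^*$ are at most $4$, so the coefficients of $y_0\Theta_\kappa$ involve only $\cH_0$ and $\cH_1$. By its weight, the coefficient at $\xi_{14}\xi_{15}$ is therefore $f(\eu)z_5p_1^2$ for a polynomial $f$. Formula \eqref{theta} gives $f(m)=\kappa(m+3)/3$. Thus $E_{51}$ kills $\pi((\eu+3)p_1)$, and this element is zero by Lemma \ref{basic}(2). So $N$ is a quotient of $B_3\cong\bigoplus\cH_k$.

A nonzero subbimodule of $B_3$ contains some $z_5^kp_1^{k+1}$. Applying $E_{51}$, it contains all the later ones, so it has finite codimension. Since $N$ is infinite-dimensional, $N=B_3$. Then $y_0\Theta_\kappa$ kills $z_1^{-2}$, and \eqref{theta} gives $\kappa=2$. So $\bv=2\Omega_3$, and $\Omega_3$ is singular.

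The left central character of $B_3$ is that of $[-3,0,0,0]$, which is not regular. Hence $N_3^\fin$ is a direct summand, and Theorem \ref{CCK} identifies it.

\medskip\noindent\textbf{Degree 2.}
By \eqref{r2}, $E_{51}t(\bv)=0$. So the $t^i(\bv)$ generate a finite-dimensional subbimodule $K$. The quotient $N=N_2/K$ is generated by $\bigwedge^2\mfs^*=S^*_{211}$ and maps onto $B_2$. By Lemma \ref{size}(2), this map is an isomorphism provided that $\dim\gr_iN\leq d_i$ for all $i$. We prove this inequality in three steps.

\emph{Step 1: the linear relations.} We claim that $y\otimes F\mapsto F\Phi_y$ is injective on $\mfL_1\otimes\mfs^*$. An element of the kernel is a map $\sum x_i\psi_i\colon\mfs\to\mfL_1$, where each $\psi_i\in\End\mfs$ satisfies $\psi_i(\xi)\wedge\xi'=\xi\wedge\psi_i(\xi')$. This condition is $G$-invariant. The highest weight vectors of the two nontrivial summands of $\End\mfs$ are $E_{15}$ and $\xi_{12}\otimes\theta^{45}$. They violate it for $(\xi,\xi')=(\xi_{45},\xi_{23})$ and $(\xi_{45},\xi_{34})$ respectively. So the $\psi_i$ are scalars, and they vanish because the forms in $\mfL_1$ are closed.

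The image therefore has dimension $400$. It lies in $R^0_{211}$ by Lemma \ref{size}(2). Since $R_{211}=W\otimes(S^*_{221}\oplus S^*_{2111})$, we have $\dim R^0_{211}=495-45=450$. The module $S^*_{22}$, of dimension $50$, occurs once in $R^0_{211}$ and does not occur in $\mfL_1\otimes\mfs^*$. By Lemma \ref{cartan}(3), the map $R_{211}\to\gr_1N$ factors through $S^*_{22}$.

To rewrite this, let $*_i\colon W\otimes S_\lambda\to S_{\lambda'}$ be the Pieri projection that adds a box in row $i$. For $x\in W$ put $A(x)=\sum_jx_j\otimes x\der_j\in W\otimes\gl(W)$, and view $\bv$ in $S_{211}\otimes\gr_0N$. We have shown that there is $s\in S_{22}\otimes\gr_1N$ with
\begin{equation}\label{lin}
A(x)*_4\bv=0,\qquad A(x)*_2\bv=x*_3s\qquad(x\in W).
\end{equation}

\emph{Step 2: $s$ satisfies $R_{22}$.} The space of $GL(W)$-maps $W\otimes W\otimes S_{211}\to S_{2211}$ has dimension two. It is spanned by $x'*_2(x*_4\,\cdot\,)$ and $x*_2(x'*_4\,\cdot\,)$. Indeed, if these were proportional, the identity $T_2=\omega_{12}T_1\omega_{12}+\omega_{12}$, in the notation of the proof of Lemma \ref{cartan}, would force the contents $-3$ and $0$ of the two boxes to differ by $1$.

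The entries of $A(x)$ and $A(x')$ commute, so by \eqref{lin} every map in this space kills $A(x')\otimes A(x)\otimes\bv$. In particular $A(x')*_4(x*_3s)=0$. The map $W\otimes W\otimes S_{22}\to S_{2211}$ is skew in the two vectors, so $x*_4(A(x')*_3s)=0$ for all $x$. Since $S_{221}$ is irreducible, $A(x')*_3s=0$. These are the relations $R_{22}$.

\emph{Step 3: the $2\times2$ minors kill $s$.} Put $q(x,x')=(A(x)\wedge A(x'))\otimes s$. By Step 2 and Lemma \ref{cartan}(1), it lies in $S_{33}\otimes\gr_3N$. The module $S_{331}$ does not occur in $\bigwedge^3W\otimes S_{211}$. Hence the Cartan products of $A(x)\wedge A(x')$ with $A(x'')*_2\bv=x''*_3s$ have zero cyclic sum over $x,x',x''$. The map $x\otimes\xi\otimes u\mapsto\xi\,(x*_3u)$, from $W\otimes\bigwedge^2W\otimes S_{22}$ to $S_{331}$, is nonzero on $W\otimes S_{33}$: take $\xi$ and $u$ of highest weight. So there it is a nonzero multiple of $*_3$, and
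\[
x''*_3q(x,x')+x*_3q(x',x'')+x'*_3q(x'',x)=0 .
\]
Identify $\bigwedge^2W^*$ with $\bigwedge^3W$, so that $q\in\bigwedge^3W\otimes S_{33}\otimes\gr_3N$. The equation says that $*_3$, applied to any one factor $W$, kills $q$. As $W\otimes S_{33}=S_{43}\oplus S_{331}$, the tensor $q$ is a skew element of $C_3\otimes\gr_3N$ for $\lambda=(3,3)$. Here $r=2$, so $q=0$ by Lemma \ref{cartan}(1).

By Steps 2 and 3, the coefficients of $s$ generate a quotient of $\cM_{22}$ by the minors. In it only the partitions $\mu$ with one row survive in Lemma \ref{cartan}(2). So this submodule has dimension at most $\dim(S_{i-1}\otimes S_{i+1,2})$ in $\gr_iN$. By \eqref{lin}, the quotient of $\gr N$ by it is a quotient of $\cM_{211}$. Hence $\dim\gr_iN\leq d_i$, and $N\cong B_2$.

Every simple summand $\Hom(V(\lambda),V(\mu))$ of $K$ contains the type $W$, so $\mu-\lambda$ is a weight of $W$. For dominant pairs on $\Gamma_2$, the difference $\mu-\lambda$ is $[-1,-1,0,1]$ or $[-1,0,1,1]$, and neither is a weight of $W$. So $K$ is a direct summand with characters outside $\Gamma_2$, and Theorem \ref{CCK} identifies it.

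\medskip\noindent\textbf{Degree 1.}
The relations of $N_1$ form a copy of $\mfL_1$ inside $R^0_{11}$. Both spaces have dimension $40$, so $N_1\cong B_1$ by $(*)$.
\end{proof}

\section{Irreducible inducing modules}\label{secIrr}

For $k=0,1$ and $m\in\C$ define the infinite-dimensional irreducible module
\[
V^k_m=\begin{cases}V([m,0,0,k])&\text{if }m\notin\N,\\ V([-m-2,m+1,0,k])&\text{if }m\in\N.\end{cases}
\]
Let $J=\bigcap_{m,n\in\N}\Ann V([m,n,0,0])$. It is the kernel of $U(\g)\to\cD\otimes\cD'$.

\begin{theo}\label{irred}
Let $V$ be an infinite-dimensional irreducible $\mfsl_5$-module with annihilator $I$. Then $\mfT(V)$ has no nonzero singular vector of degree greater than $4$, and it has one
\begin{enumerate}
\item of degree $1$ if and only if $J\subset I$;
\item of degree $2$ if and only if $I=\Ann V^1_m$ for some $m\in\C$;
\item of degree $3$ if and only if $I=\Ann V([-3,0,0,0])$;
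\item of degree $4$ if and only if $I=\Ann V^0_m$ for some $m\in\C$.
\end{enumerate}
Moreover $\mfT(V)$ is reducible if and only if $J\subset I$.
\end{theo}

We use two known facts about the parabolic Verma modules $\Delta(\mu)$ of $\g$, induced from finite-dimensional modules of the Levi subalgebra containing the $\mfsl_4$ of Section \ref{secNot}.

First, $\Delta(\mu)$ is irreducible unless $\mu+\rho$ is regular integral and its first entry is not the smallest. In that case it has length two, and the highest weight of its socle is obtained by exchanging the first entry of $\mu+\rho$ with the next smaller one \cite[Section 11]{M}. So $V_m^k$ is the only infinite-dimensional composition factor of $\Delta([m,0,0,k])$, except that $\Delta([-4,0,0,1])$ also has the factor $V^0_{-5}$.

Second, the annihilator $I'$ of an infinite-dimensional composition factor of $\Delta(\mu)$ is maximal among the ideals of infinite codimension. Indeed, $U(\g)/I'$ has Gelfand--Kirillov dimension $8$, which is the least positive value, and a proper quotient of it has smaller dimension \cite{J}.

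\begin{proof}[Proof of Theorem \ref{irred}]
The first assertion is Theorem \ref{bound}.

\medskip\noindent\textbf{Existence in degrees 2, 3, 4.}
By Lemma \ref{annih} we may take $V=V^k_m$. For $m\notin\N$ use Examples \ref{exold} and \ref{exnew}. For $m\in\N$, take the vectors of Example \ref{exold} in $\mfT(\Delta([m,0,0,k]))$ and apply a high power of $E_{51}$. This operator is injective there, and nilpotent on each graded piece of the quotient by $\mfT(V_m^k)$. So we obtain nonzero singular vectors in $\mfT(V^k_m)$. The same argument gives vectors of degree $1$ in every $\mfT(V^k_m)$.

\medskip\noindent\textbf{Necessity in degrees 3 and 4.}
By Theorem \ref{class}, $V$ is a quotient of $B_p$. The Casimir element acts on $V$ by a scalar and on $B_p$ by a nonconstant polynomial in $\eu$. So $V$ is a subquotient of $B_p/(\eu-m)B_p$ for some $m$, and $m=-3$ if $p=3$.

The algebra $\cD_0/(\eu-m)\cD_0$ acts faithfully on $P_m$, since its lowest weight vectors $E_{51}^k$ act nontrivially. Hence $I\supset\Ann P_m$. Being prime, $I$ contains the annihilator of a composition factor of $P_m$, which must be infinite-dimensional. The module $P_m$ has the same character as $\Delta([m,0,0,0])$, so the two facts above give $I=\Ann V_m^0$.

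\medskip\noindent\textbf{Necessity in degree 2.}
By \eqref{curve}, the difference of the right and left Casimir elements acts on $B_2$ as a nonzero multiple of $2\eu+7$. So $\eu$ preserves $B_2$. As before, $V$ is a subquotient of $B_2/(\eu-m)B_2$ for some $m$, and it has the central character of $[m,0,0,1]$.

The module $Q$ is Noetherian over $U(\g)[\eu]$, so $B_2\cap(\eu-m)^nQ\subset(\eu-m)B_2$ for large $n$. Hence $V$ is a subquotient of $Q/(\eu-m)Q$, and $I\supset\Ann(P_m\otimes W^*)$. Now $P_m\otimes W^*$ has the same character as $\Delta([m,0,0,1])\oplus\Delta([m-1,0,0,0])$, and the two summands have the same central character only for $m=-4$. Therefore $I=\Ann V^1_m$ or $I=\Ann V^0_{-5}$.

In the latter case, Lemma \ref{annih} gives a highest weight vector in $\sing\mfT^2(V_{-5}^0)$. Its weight $\lambda$ is dominant integral for $\mfsl_4$, and $(\chi_0,\chi_\lambda)\in\Gamma_2$. By \eqref{curve} this forces $\lambda+\rho=(2,4,2,1,0)$, that is, $\lambda=(-2,1,0,0,0)$. But the weights of $U^2_-\otimes V^0_{-5}$, normalized to have sum $-1$, have first entry at most $2-5=-3$. This is a contradiction.

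\medskip\noindent\textbf{Degree 1.}
The condition is necessary because $J$ kills $B_1$. Conversely, let $J\subset I$. The algebra $\mathcal R=(\cD\otimes\cD')^{GL_2}$ is the image of $U(\gl(W))$ \cite{H}, so it is generated over $U(\g)/J$ by the central element $\Id$. This element is integral over $\cZ$, because $\cZ$ acts on $S_{(\mu_1,\mu_2)}$ by polynomials in $\mu_1,\mu_2$ whose leading forms of positive degree have no common zero other than the origin. By lying over \cite[Section 10.2]{MR}, some prime ideal of $\mathcal R$ contracts to $I/J$, and $\Id$ is a scalar modulo it. So the projection $U(\g)/J\to U(\g)/I$ extends to an algebra map $\pi\colon\mathcal R\to U(\g)/I$.

For $\delta=z_hz'_k-z_kz'_h$, the map $b\mapsto\pi(b\delta)$ is a $\g$-map $B_1\to U(\g)/I$. If one of these maps is nonzero, we conclude by Lemma \ref{annih}. Otherwise $\pi$ kills all $(p_ip_j'-p_jp_i')\delta$, whose leading terms in $U(\gl(W))$ are the $2\times2$ minors. Then $U(\g)/I$ has only the types $[k,0,0,k]$. Let $n$ be the multiplicity of $\g$ in it, which is finite since $I$ is primitive. We have
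\[
\dim\Hom_G(\mfs,\mfs\otimes U(\g)/I)=n+1,\qquad\dim\Hom_G(\mfL_1\otimes\mfs,U(\g)/I)=n,
\]
the second because $\mfL_1\otimes\mfs=S_{32}\oplus S_{311}\oplus S_{221}\oplus S_{2111}$. The action of $\mfL_1$ defines a linear map from the first space to the second. A nonzero element of its kernel gives nonzero singular vectors in $\mfT^1(U(\g)/I)$, and Lemma \ref{annih} applies again.

\medskip
Finally, every nonzero submodule of $\mfT(V)$ contains a nonzero singular vector, while a singular vector of positive degree generates a proper submodule. So $\mfT(V)$ is reducible exactly when it has a nonzero singular vector of positive degree. We have seen that each of the degrees $2,3,4$ forces a vector of degree $1$, and the last assertion follows.
\end{proof}

\begin{thebibliography}{CCK3}

\bibitem[B]{B} D. Brilli, \emph{A bound on the degree of singular vectors for the exceptional Lie superalgebra $E(5,10)$}, arXiv:2006.16196.

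\bibitem[CC]{CC} N. Cantarini, F. Caselli, \emph{Low degree morphisms of $E(5,10)$-generalized Verma modules}, Algebr. Represent. Theory 23 (2020); arXiv:1903.11438.

\bibitem[CCK1]{CCK1} N. Cantarini, F. Caselli, V. Kac, \emph{Classification of degenerate Verma modules for $E(5,10)$}, Comm. Math. Phys. 385 (2021); arXiv:2008.00721.

\bibitem[CCK2]{CCK2} N. Cantarini, F. Caselli, V. Kac, \emph{Classification of degenerate Verma modules over $E(4,4)$}, arXiv:2603.16507.

\bibitem[CCK3]{CCK3} N. Cantarini, F. Caselli, V. Kac, \emph{Degenerate Verma modules over the Lie superalgebra $E(3,8)$: a complete classification of singular vectors and morphisms}, arXiv:2611.38751.

\bibitem[CK]{CK} S.-J. Cheng, V. Kac, \emph{Structure of some $\mathbb Z$-graded Lie superalgebras of vector fields}, Transform. Groups 4 (1999).

\bibitem[GW]{GW} K. R. Goodearl, R. B. Warfield, \emph{An Introduction to Noncommutative Noetherian Rings}, 2nd ed., Cambridge University Press, 2004.

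\bibitem[H]{H} R. Howe, \emph{Remarks on classical invariant theory}, Trans. Amer. Math. Soc. 313 (1989).

\bibitem[J]{J} J. C. Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.

\bibitem[K]{K} V. Kac, \emph{Classification of infinite-dimensional simple linearly compact Lie superalgebras}, Adv. Math. 139 (1998).

\bibitem[KR]{KR} V. Kac, A. Rudakov, \emph{Complexes of modules over exceptional Lie superalgebras $E(3,8)$ and $E(5,10)$}, Int. Math. Res. Not. (2002).

\bibitem[LLZ]{LLZ} G. Liu, R. Lu, K. Zhao, \emph{Irreducible Witt modules from Weyl modules and $\mathfrak{gl}_n$-modules}, arXiv:1612.00315.

\bibitem[M]{M} O. Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier 50 (2000), 537--592.

\bibitem[MR]{MR} J. C. McConnell, J. C. Robson, \emph{Noncommutative Noetherian Rings}, Amer. Math. Soc., 2001.

\bibitem[OV]{OV} A. Okounkov, A. Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. 2 (1996).

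\bibitem[R]{R} A. Rudakov, \emph{Morphisms of Verma modules over exceptional Lie superalgebra $E(5,10)$}, arXiv:1003.1369.

\end{thebibliography}

\end{document}
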